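\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[textwidth=15cm,textheight=23cm,centering]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\J}{\mathbf J}
\newcommand{\T}{\mathbf T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bff}{\mathbf f}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Shifted and irregular crosses]{The Klein-Gordon equation in a
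space-like quarter-plane: shifted and irregular crosses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedenmalm and Montes-Rodr\'\i guez proved that the functions
$e^{i\pi\alpha mt}$ and $e^{-i\pi\beta n/t}$, $m,n\ge0$, span a weak-star dense
subspace of $H^\infty$ of the upper half-plane exactly when $\alpha\beta\le1$.
We study what happens when the frequencies leave the lattice. With $m+a$ and
$n+b$ in place of $m$ and $n$, density holds if and only if $\alpha\beta<1$, or
$\alpha\beta=1$ and $a+b\le1$. At the critical density we identify the
annihilator with a space of cusp forms. The natural extension to irregular
frequencies is false: an arbitrarily small generic perturbation of any
lattice-cross destroys weak-star density. We find the exact range of Hardy
spaces in which it survives. The gap bound of the lattice implies density in
$H^p$ if and only if $p\le2$, and some gap bound implies density in $H^p$ if
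and only if $p<4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Klein-Gordon equation in a quarter-plane}
For $f\in L^1(\R)$, the function
\begin{equation}\label{eq-u}
u(x,y):=\int_\R e^{i\pi(xt-y/t)}f(t)\,dt
\end{equation}
is the Fourier transform of an absolutely continuous measure on a hyperbola.
It solves the Klein-Gordon equation $u_{xy}=\pi^2u$, and in these coordinates
the quarter-plane $x,y\ge0$ is space-like. We unfold its boundary into a line
by putting
\[
e_\xi(t):=\begin{cases}e^{i\pi\xi t},&\xi\ge0,\\ e^{i\pi\xi/t},&\xi\le0,
\end{cases}
\qquad w_f(\xi):=\int_\R e_\xi(t)f(t)\,dt.
\]
Thus $w_f(x)=u(x,0)$ and $w_f(-y)=u(0,y)$ for $x,y\ge0$.

Let $H^1_+$ and $H^\infty_+$ be the usual Hardy spaces of the upper half-plane
$\C_+$. Then $e_\xi\in H^\infty_+$, and $u$ vanishes on the quarter-plane if
and only if $f\in H^1_+$. For $1\le p<\infty$, let $\mathcal H^p$ be the
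closure of $H^\infty_+$ in $L^p(dt/(1+t^2))$. This is $H^p(\D)$ moved to the
half-plane.

\begin{defn}
A set $\Lambda\subset\R$ is \emph{$p$-complete} if the functions $e_\xi$,
$\xi\in\Lambda$, span a dense subspace of $\mathcal H^p$. It is
\emph{$\infty$-complete} if they span a weak-star dense subspace of
$H^\infty_+$. If $\Lambda$ is locally finite and unbounded in both directions,
its \emph{mesh} is the supremum of the distances between consecutive points.
\end{defn}

Completeness for one exponent implies completeness for all smaller ones. By
duality, $\Lambda$ is $\infty$-complete precisely when the values of $w_f$ on
$\Lambda$ determine $u$ on the quarter-plane, for all $f\in L^1(\R)$. A
dilation of $t$ stretches one half of $\Lambda$ and shrinks the other by the
same factor. Spacings $\alpha,\beta$ on the two halves can therefore be
replaced by the single spacing $\ell=\sqrt{\alpha\beta}$.

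\subsection{The lattice-cross and its perturbations}
Our starting point is the main theorem of \cite{HM20}, whose proof was
completed in \cite{HM21}.

\begin{thm}[Hedenmalm, Montes-Rodr\'\i guez]\label{thm-HM}
The lattice $\ell\Z$ is $\infty$-complete if and only if $\ell\le1$.
\end{thm}

This refines the earlier result \cite{HM11} that, for $\alpha\beta\le1$, the
vanishing of $u$ on the full lattice-cross
$(\alpha\Z\times\{0\})\cup(\{0\}\times\beta\Z)$ forces $f=0$. Open problem (a)
of \cite{HM11} asks what happens if the cross is shifted or perturbed.

For the full cross with one arm shifted, the condition remains
$\alpha\beta\le1$, by Giri and Rawat \cite{GR} and by Radchenko and Ramos
\cite{RR}. For shifted crosses and one branch of the hyperbola, see Wan
\cite{Wan} and the references there.

The closest work on irregular crosses is \cite{RR}. Let the two arms be
uniformly discrete, with gaps at most $\alpha$ and $\beta$. Radchenko and Ramos
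prove uniqueness when $\alpha\beta<1$ and $f\in L^2$, and when $\alpha\beta=1$
and $(1+t^2)f\in L^2$. They also give one-sided variants. Their tool is
Wirtinger's inequality, used as in the work of Kulikov, Nazarov and Sodin
\cite{KNS}. The original class $f\in L^1$, which is the one relevant to
weak-star density, lies outside the reach of that method.

\subsection{Shifted lattice-crosses}
Our first theorem contains Theorem \ref{thm-HM} as the case $a=b=0$. Let
$\lambda$ be the modular lambda function, let $\log\lambda$ and
$\log(1-\lambda)$ be the branches on $\C_+$ that are real on the imaginary
axis, and let $\mathcal C$ be the upper unit semicircle, run from $-1$ to $1$.

\begin{thm}\label{thm-shift}
Fix $\alpha,\beta>0$ and real $a,b\ge0$. Let $\mathcal M$ be the weak-star
closed span in $H^\infty_+$ of the functions
\[
e^{i\pi\alpha(m+a)t},\qquad e^{-i\pi\beta(n+b)/t},\qquad m,n=0,1,2,\ldots.
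\]

\noindent{\rm(a)} If $\alpha\beta<1$, then $\mathcal M=H^\infty_+$.

\noindent{\rm(b)} If $\alpha\beta=1$, then $\mathcal M$ has codimension
$\max\{0,\lceil a+b\rceil-1\}$. In the normalization $\alpha=\beta=1$, a
function $h\in H^\infty_+$ belongs to $\mathcal M$ if and only if
\[
\int_{\mathcal C}h\,\lambda^{j-a}(1-\lambda)^{-b}\,d\lambda=0
\quad\text{for all integers }j\text{ with }0\le j<a+b-1.
\]

\noindent{\rm(c)} If $\alpha\beta>1$, then $\mathcal M$ has infinite
codimension.
\end{thm}

The proof occupies Section \ref{sec-shift}. Part (c) is a quick consequence of
\cite{RR}, and the new content is in (a) and (b). Their proof uses neither the
Hilbert transform nor \cite{HM21}, so it also gives a short route to Theorem
\ref{thm-HM}. Integrals of modular forms along $\mathcal C$ are familiar from
Fourier interpolation \cite{RV} and from hyperbolic Fourier series, including
their skewed versions \cite{BHMRV,HM24}. The point here is that they account
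for every annihilator in $L^1$.

Taking $a=b=N$ and passing to the disk, we sharpen the answer given in
\cite{HM20} to a question of Matheson and Stessin.

\begin{cor}
Let $\varphi_1(z)=\exp\big(s_1\frac{z+1}{z-1}\big)$ and
$\varphi_2(z)=\exp\big(s_2\frac{z-1}{z+1}\big)$ with $s_1,s_2>0$, and let
$N\ge1$ be an integer. The weak-star closed span of the powers
$\varphi_1^n,\varphi_2^n$, $n\ge N$, is all of $H^\infty(\D)$ if
$s_1s_2<\pi^2$. It has codimension $2N-1$ if $s_1s_2=\pi^2$.
\end{cor}

\subsection{Instability of the lattice-cross}
Theorem \ref{thm-shift} and the results of \cite{RR} both suggest that every
set of mesh at most $1$ is $\infty$-complete. This is false, and no smaller
bound on the mesh repairs it.

\begin{thm}\label{thm-indep}
Let $A,B\subset\R$ be locally finite, and suppose that $B\setminus\{0\}$ is
linearly independent over $\mathbb Q$. Then the weak-star closed span in
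$L^\infty(\R)$ of the functions
\[
e^{i\pi xt}\quad(x\in A),\qquad e^{-i\pi y/t}\quad(y\in B),
\]
contains no nonconstant function which is continuous on $\R\cup\{\infty\}$.
\end{thm}

The proof is given in Section \ref{sec-indep}.

\begin{rem}
Given any $\alpha,\beta>0$ and any positive numbers $\epsilon_n$, we can choose
rationally independent $y_n$ with $|y_n-\beta n|<\epsilon_n$. Independent
random choices with continuous laws do this almost surely. The cross with arms
$\alpha\Z$ and $\{y_n\}$ is then not a uniqueness set for $f\in L^1$, either in
the plane or in the quarter-plane. So, in its original class of measures, the
perturbation problem of \cite{HM11} has a negative answer for generic
perturbations of every size.
\end{rem}

\subsection{Irregular crosses and the exponents $2$ and $4$}
It remains to ask for which $p$ a bound on the mesh does suffice. Let
$\ell_*(p)$ be the supremum of those $\ell>0$ for which every set of mesh at
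most $\ell$ is $p$-complete, with $\ell_*(p)=0$ if there is no such $\ell$.

\begin{thm}\label{thm-mesh}
{\rm(a)} For $1\le p\le2$ we have $\ell_*(p)=1$, and every set of mesh at most
$1$ is $p$-complete.

\noindent{\rm(b)} For $2<p<4$ we have $0<\ell_*(p)<1$.

\noindent{\rm(c)} For $4\le p\le\infty$ we have $\ell_*(p)=0$.

\noindent The incomplete sets behind {\rm(b)} and {\rm(c)} may be taken
uniformly discrete.
\end{thm}

The positive statements are proved in Section \ref{sec-positive} and the
negative ones in Section \ref{sec-negative}. For mesh below $1$, part (a) is in
substance the argument of \cite{RR}. At mesh $1$ it needs an additional
identity.

To state the consequence for full crosses, let $\cL^q$ consist of the $f$ with
$(1+t^2)f\in L^q(dt/(1+t^2))$. Thus $\cL^1=L^1$, $\cL^q\subset L^1\cap L^q$,
and $f\in\cL^2$ means that $f,tf\in L^2$.

\begin{cor}\label{cor-full}
Let $A,B\subset\R$ have meshes at most $\alpha,\beta$, and suppose that $u$
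vanishes on $(A\times\{0\})\cup(\{0\}\times B)$. If $\alpha\beta\le1$ and
$f\in\cL^2$, then $f=0$. For each $1\le q<2$, this fails in $\cL^q$ for some
uniformly discrete cross with $\alpha\beta<1$. For $1\le q\le\frac43$, it fails
for some such cross however small $\alpha$ and $\beta$ are.
\end{cor}

\begin{rem}
The corollary weakens the hypothesis of \cite{RR} at $\alpha\beta=1$, and shows
that the exponent $2$ there cannot be lowered. Bondarenko and Seip \cite{BS}
found a related loss of uniqueness at low regularity for the ordinary Fourier
transform. Two questions are left open here: the value of $\ell_*(p)$ for
$2<p<4$, and a description of all $\infty$-complete sets.
\end{rem}

\section{Background material: Hardy spaces and Gauss-type maps}

\subsection{Duality}
We write $\hat f(x):=\int_\R e^{i\pi xt}f(t)\,dt$ and
$\J f(t):=t^{-2}f(-1/t)$. The involution $\J$ is an isometry of each $\cL^q$
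and preserves $H^1_+$. For $x\ge0$ we have $w_f(x)=\hat f(x)$ and
$w_f(-x)=\widehat{\J f}(x)$, and $f\in H^1_+$ if and only if $w_f\equiv0$. By
the Hahn-Banach theorem, with $1/p+1/q=1$, \emph{the set $\Lambda$ is
$p$-complete if and only if every $f\in\cL^q$ with $w_f|_\Lambda=0$ has
$w_f\equiv0$}.

\subsection{Hardy spaces on half-disks}
A \emph{half-disk} is the upper half of a disk centered on $\R$. Put
$I_\rho:=(-\rho,\rho)$, and let $\Omega_\rho$ be the half-disk with diameter
$I_\rho$. Let $E(\rho)$ be the Smirnov class $E^1(\Omega_\rho)$, with norm
$\int_{\partial\Omega_\rho}|\phi|\,|dz|$; see \cite[Chapter 10]{Dur}. Cauchy's
theorem holds in this class, and its elements are determined by their boundary
values on any interval.

\begin{lem}\label{lem-carl}
Fix $0<\rho_0<\rho$, and let $\phi\in E(\rho)$.

\noindent{\rm(a)} Let $\Delta_j\subset\Omega_{\rho_0}$ be half-disks such that
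no point lies in more than $N$ of their diameters. Then, for each $\epsilon>0$,
\[
\sum_j\int_{\partial\Delta_j}|\phi|\,|dz|\le
N\big(\epsilon\|\phi\|_{E(\rho)}+C(\epsilon,\rho_0,\rho)\|\phi\|_{L^1(I_\rho)}\big).
\]

\noindent{\rm(b)} The integrals of $|\J\phi|$ over the sets
$\{\im z=y,\ |z|\ge1/\rho_0\}$ are bounded uniformly in $y>0$.
\end{lem}

\begin{proof}
The function $z/(\rho^2+z^2)$ maps $\Omega_\rho$ conformally onto $\C_+$ and is
bi-Lipschitz on $\Omega_{\rho_0}$. So Carleson's embedding theorem
\cite[Chapter II]{Gar} holds in $E(\rho)$ for Carleson measures carried by
$\Omega_{\rho_0}$. This gives (b), because $z\mapsto-1/z$ takes horizontal
lines to circles.

Arc length on the semicircles in (a) has Carleson constant $O(N)$. Indeed,
consider the semicircles that meet the square over an interval $K$. Those with
diameter at most $|K|$ stand over $3K$. Each of the others has an endpoint of
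$K$ in its closed diameter, so there are $O(N)$ of them. Hence the sum in (a)
is at most $CN\|\phi\|_{E(\rho)}$.

Let $\omega$ be the harmonic measure of $I_\rho$ in $\Omega_\rho$. Then
$\omega\ge\theta>0$ on $\Omega_{\rho_0}$. For $R>1$, choose a holomorphic $F$
with $|F|=R^{\omega-\theta}$. Then $|F|\ge1$ on $\Omega_{\rho_0}$, and
\[
\|F\phi\|_{E(\rho)}\le R^{-\theta}\|\phi\|_{E(\rho)}
+R^{1-\theta}\|\phi\|_{L^1(I_\rho)}.
\]
Apply the previous bound to $F\phi$ and take $R$ large.
\end{proof}

If real M\"obius maps $\gamma_j$ take a fixed half-disk $\Delta$ onto the
$\Delta_j$, then the sum in (a) equals
$\sum_j\|\gamma_j'\,\phi\circ\gamma_j\|_{E^1(\Delta)}$. This is how the lemma
will be used.

\subsection{Gauss-type maps}
Fix $0<\ell\le1$, and put
\[
L:=2/\ell,\qquad \gamma_k(z):=-\frac1{z+Lk}\quad(k\in\Z\setminus\{0\}).
\]
A \emph{word} of length $|\gamma|=n\ge0$ is a composition
$\gamma=\gamma_{k_n}\cdots\gamma_{k_1}$. The intervals $\gamma_k(I_1)$ are
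disjoint subsets of $I_1$. Hence so are the intervals $\gamma(I_1)$, as
$\gamma$ runs over the words of a given length. We need the following decay of
the transfer operator.

\begin{lem}\label{lem-decay}
If $g\in L^1(I_1)$ and $\rho<1$, then
$\int_{I_\rho}\sum_{|\gamma|=n}\gamma'\,|g\circ\gamma|\,dt\to0$ as
$n\to\infty$.
\end{lem}

After the substitution $x=\ell t$, this is contained in Propositions 3.13.1(b)
and 3.13.3 of \cite{HM20}, with $\beta=\ell^2$.

\section{Shifted lattice-crosses}\label{sec-shift}

\subsection{Periodization}
We normalize $\alpha=\beta=\ell$, and assume for now that $\ell\le1$. Let
$f\in L^1(\R)$ annihilate $\mathcal M$. Put
\[
\bff=(f_1,f_2):=(f,\J f),\qquad (a_1,a_2):=(a,b),\qquad
\omega_j:=e^{2\pi ia_j},
\]
and define $\bP=(P_1,P_2)$ by $P_j(t):=\sum_{k\in\Z}\omega_j^kf_j(t+Lk)$. The
function $e^{i\pi\ell a_jt}P_j(t)$ has period $L$. Its integral against
$e^{i\pi\ell mt}$ over a period is $\hat f_j(\ell(m+a_j))$, which vanishes for
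$m\ge0$. Therefore
\begin{equation}\label{eq-P}
P_j(z)=e^{i\pi\ell(1-a_j)z}\,p_j(e^{i\pi\ell z}),\qquad p_j\in H^1(\D).
\end{equation}
In particular, $\bP\in E(R)$ for every $R>0$.

Give $\C^2$ the $\ell^1$ norm, and let
$M_k(v_1,v_2):=-(\omega_1^kv_2,\omega_2^kv_1)$. Since
$f_1(t+Lk)=\gamma_k'(t)f_2(\gamma_kt)$, and likewise with the indices
exchanged, the definition of $\bP$ reads
\begin{equation}\label{eq-main}
\bff=\bP+\T\bff\quad\text{a.e. on }\R,\qquad\text{where}\quad
\T\mathbf g:=\sum_{k\ne0}\gamma_k'\,M_k\,\mathbf g\circ\gamma_k.
\end{equation}
We have $\T^n\mathbf g=\sum_{|\gamma|=n}\gamma'M_\gamma\,\mathbf g\circ\gamma$
with isometries $M_\gamma$, and $\T$ is a contraction on $L^1(I_1)$.

\subsection{Analytic continuation of an integrable solution}

\begin{prop}\label{prop-reg}
There is a holomorphic function $\bphi=(\phi_1,\phi_2)$ on $\Omega_1$ which
belongs to $E(\rho)$ for all $\rho<1$ and has boundary values $\bff$ on $I_1$.
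\end{prop}

\begin{proof}
By Lemma \ref{lem-carl}(a),
$\sum_{|\gamma|=n}\|\gamma'\,\bP\circ\gamma\|_{E(1)}\le C\|\bP\|_{E(2)}$ for
all $n$. So, for $0<r<1$, the series
\[
\bphi_r:=\sum_\gamma r^{|\gamma|}\gamma'M_\gamma\,\bP\circ\gamma
=\sum_{n\ge0}r^n\T^n\bP
\]
converges absolutely in $E(1)$. By \eqref{eq-main}, its boundary values on
$I_1$ are
\[
\bff-(1-r)\sum_{n\ge1}r^{n-1}\T^n\bff.
\]
They have norm at most $2\|\bff\|_{L^1(I_1)}$. By Lemma \ref{lem-decay}, they
tend to $\bff$ in $L^1(I_\rho)$ as $r\to1$, for each $\rho<1$.

We now bound $\bphi_r$ uniformly in $r$. Define two families of words and a
radius $\rho_0<1$ as follows. If $L>2$, let $\mathcal R$ consist of the empty
word, let $\mathcal S$ be the words of length one, and let $\rho_0=1/(L-1)$. If
$L=2$, let $\rho_0=\frac12$ and
\[
\mathcal R:=\{\gamma_j^n:j=\pm1,\ n\ge0\},\qquad
\mathcal S:=\{\gamma_k:|k|\ge2\}\cup\{\gamma_k\gamma_j^n:j=\pm1,\ n\ge1,\ k\ne j\}.
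\]
Each word outside $\mathcal R$ is uniquely of the form $\tilde\gamma\gamma$
with $\gamma\in\mathcal S$. Hence
\begin{equation}\label{eq-induce}
\bphi_r=\sum_{\gamma\in\mathcal R}r^{|\gamma|}\gamma'M_\gamma\,\bP\circ\gamma
+\sum_{\gamma\in\mathcal S}r^{|\gamma|}\gamma'M_\gamma\,\bphi_r\circ\gamma.
\end{equation}
We have $\gamma(\Omega_1)\subset\Omega_{\rho_0}$ for all $\gamma\in\mathcal S$.

Fix $\rho\in(\rho_0,1)$. The intervals $\gamma(I_\rho)$ have bounded overlap
for $\gamma\in\mathcal R$, and also for $\gamma\in\mathcal S$. This is clear if
$L>2$. If $L=2$, the map $\gamma_{-1}$ is the translation $\zeta\mapsto\zeta+1$
in the coordinate $\zeta=1/(1-z)$, in which $I_\rho$ is a bounded interval. The
map $\gamma_1$ is symmetric to it, and the intervals $\gamma_k(I_1)$ are
disjoint.

Applying Lemma \ref{lem-carl}(a) to \eqref{eq-induce} with a small $\epsilon$,
we get
\[
\|\bphi_r\|_{E(\rho)}\le C\|\bP\|_{E(2)}+\tfrac12\|\bphi_r\|_{E(\rho)}
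+C\|\bff\|_{L^1(I_1)},
\]
where $C$ does not depend on $r$. So $\bphi_r$ is bounded in $E(\rho)$. Finally,
apply the lemma to $\bphi_r-\bphi_{r'}$ and the single half-disk
$\Omega_{\rho'}$, with $\rho'<\rho$. It shows that $\bphi_r$ converges in
$E(\rho')$ as $r\to1$.
\end{proof}

\subsection{The noncritical densities}

\begin{proof}[Proof of Theorem \ref{thm-shift}{\rm(a)}]
Here $R:=L/2>1$. The half-disks $\gamma_k(\Omega_R)$ lie in $\Omega_{1/R}$ and
have disjoint diameters. So $\bP+\T\bphi$ belongs to $E(R)$, and by
\eqref{eq-main} it has boundary values $\bff$ on $I_R$. We denote it again by
$\bphi$. On the half-annulus $1/R<|z|<R$, the functions $\phi_1$ and $\J\phi_2$
both have boundary values $f$, so they coincide. For $h\in H^\infty_+$,
Cauchy's theorem on the two sides of $\mathcal C$ gives
\[
\int_\R fh\,dt=\int_{\mathcal C}(\phi_1-\J\phi_2)\,h\,dz=0.
\]
Thus every annihilator of $\mathcal M$ annihilates $H^\infty_+$.
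\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-shift}{\rm(c)}]
We use the following theorem from \cite[Section 1.2]{RR}. \emph{If two real
sequences $(x_n)_{n\in\Z}$ and $(y_n)_{n\in\Z}$ both have gaps with lower limit
greater than $1$ as $n\to\pm\infty$, then some nonzero $f\in L^1(\R)$
annihilates all the functions $e^{-i\pi x_nt}$ and $e^{-i\pi y_n/t}$.}

Suppose that $\ell>1$ and that the codimension is finite. Adding finitely many
frequencies then produces an $\infty$-complete set. Reflect each of its two
halves in the origin, and apply the quoted theorem to the two resulting
symmetric sequences. Both $f$ and $\bar f$ then annihilate $H^\infty_+$. So
both lie in $H^1_+$, and $f=0$, a contradiction.
\end{proof}

\subsection{The critical density}

\begin{proof}[Proof of Theorem \ref{thm-shift}{\rm(b)}]
Now $\ell=1$ and $L=2$. We recall that
\[
\lambda(z+2)=\lambda(z),\qquad \lambda(-1/z)=1-\lambda(z),\qquad
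\lambda(1-1/z)=1-1/\lambda(z),
\]
and that $\lambda(z)=16e^{i\pi z}+\cdots$ at $i\infty$. The function $\lambda$
identifies $\C\setminus\{0,1\}$ with
\[
\mathcal F:=\{z\in\C_+:\ |\re z|\le1,\ |z\pm\tfrac12|\ge\tfrac12\},
\]
where the vertical sides are glued by $z\mapsto z+2$, and the circular sides by
the conjugate of this map under $z\mapsto-1/z$.

\smallskip\noindent{\sc Step 1: the jump across $\mathcal C$.}
Let $V$ be the set of $z\in\C_+$ with $|z-2k|>1$ for all $k\ne0$. By Lemma
\ref{lem-carl}(a), the series $\bP+\T\bphi$ converges locally uniformly on $V$.
By \eqref{eq-main} it continues $\bphi$. Hence
\[
D:=\phi_1-\J\phi_2
\]
is holomorphic in a neighborhood of $\mathcal F$. For $z\in V$ with $|z|>1$,
\[
D(z)=P_1(z)-\sum_{k\in\Z}\omega_1^k(\J\phi_2)(z+2k).
\]
By Lemma \ref{lem-carl}(b), $\J\phi_2$ belongs to $H^1$ of the half-plane
$\im z>2$. So the last sum has an expansion of the form \eqref{eq-P} there. It
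follows that $e^{i\pi az}D(z)$ has period $2$ and is $O(e^{-\pi\im z})$ at
$i\infty$. By symmetry, the same holds for $e^{i\pi bz}\J D(z)$.

Consequently,
\[
Q:=D\,\lambda^a(1-\lambda)^b/\lambda'
\]
is invariant under both gluings and bounded at the cusps $\infty$ and $0$. Thus
$Q$ is an entire function of $\lambda$.

\smallskip\noindent{\sc Step 2: the cusps $\pm1$.}
We treat $z=1$; the point $-1$ is symmetric. Put $\zeta=1/(1-z)$, and write
$\tilde g(\zeta):=\zeta^{-2}g(1-1/\zeta)$. Near this cusp, $\mathcal F$ becomes
the strip $0\le\re\zeta\le1$. Let
\[
\bG:=\bP+\sum_{k\ne0,-1}\gamma_k'M_k\,\bphi\circ\gamma_k.
\]
For these $k$, the intervals $\gamma_k((0,2))$ are disjoint subsets of
$I_{1/2}$. So $\bG$ belongs to $E^1$ of the half-disk $|z-1|<1$, and Lemma
\ref{lem-carl}(b) gives
\begin{equation}\label{eq-Gline}
\int_{\{x:\,|x+iy|\ge2\}}|\tilde\bG(x+iy)|\,dx\le C,\qquad y>0.
\end{equation}
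With $M:=M_{-1}$, equation \eqref{eq-main} becomes
$\tilde\bff(\zeta)=\tilde\bG(\zeta)+M\tilde\bff(\zeta+1)$ for real $|\zeta|>1$.
Since $\tilde\bff$ is integrable, we may iterate this forward for $\zeta>2$ and
backward for $\zeta<-2$. On these two half-lines, $\tilde\bff$ is therefore the
boundary function of, respectively,
\[
\bpsi_+(\zeta):=\sum_{n\ge0}M^n\tilde\bG(\zeta+n),\qquad
\bpsi_-(\zeta):=-\sum_{n<0}M^n\tilde\bG(\zeta+n).
\]
The series $\bpsi_\pm$ is holomorphic in the part of $\C_+$ where
$\pm\re\zeta>2$ or $\im\zeta>2$. By Lemma \ref{lem-carl}(a), it converges in
$E^1$ locally up to the half-line. By boundary uniqueness, the first components
of $\bpsi_+$ and $\bpsi_-$ continue $\tilde\phi_1$ and $\widetilde{\J\phi_2}$.

Hence, in the strip, $\tilde D$ is the first component of
$\sum_{n\in\Z}M^n\tilde\bG(\zeta+n)$. The mean value inequality gives
\[
|\tilde D(\zeta)|\le C\int_{|y-\im\zeta|<1/2}\int_\R|\tilde\bG(x+iy)|\,dx\,dy
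\longrightarrow0\qquad(\im\zeta\to\infty),
\]
because $\tilde\bG$ is in $H^1$ of the half-plane $\im\zeta>2$. In the strip,
both $|\lambda(z)|$ and $|d\lambda(z)/d\zeta|$ are comparable to
$e^{\pi\im\zeta}$. So $Q=o(|\lambda|^{a+b-1})$ as $\lambda\to\infty$. We
conclude that $Q$ is a polynomial of degree less than $a+b-1$, and that $Q=0$
if $a+b\le1$.

\smallskip\noindent{\sc Step 3: the functional.}
Let $h\in H^\infty_+$ satisfy $h(z)=O(|z\mp1|^2)$ near $\pm1$. By
\eqref{eq-Gline}, the integral of $|\bpsi_\pm|$ over a horizontal segment of
unit length in its domain is $O(1)$. So, for large $R$, there are $x_\pm$ with
$\pm x_\pm\in[R,R+1]$ such that $|\bpsi_\pm|$ has integral $O(R)$ along the
path from $x_\pm$ up to $x_\pm+iR$ and across to $\frac12+iR$. On these paths
$h=O(R^{-2})$.

Cut off the cusp $1$ along these paths, and the cusp $-1$ likewise. Apply
Cauchy's theorem on both sides of $\mathcal C$, and let $R\to\infty$. We get
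\begin{equation}\label{eq-period}
\int_\R fh\,dt=\int_{\mathcal C}Dh\,dz
=\int_{\mathcal C}h\,Q(\lambda)\,\lambda^{-a}(1-\lambda)^{-b}\,d\lambda.
\end{equation}
The image of $\mathcal C$ is the line $\re\lambda=\frac12$, so the last
integral is taken against a finite measure. For a general $h\in H^\infty_+$,
multiply by $\big((z^2-1)/((z+i\epsilon)^2-1)\big)^2$ and let $\epsilon\to0$.
By dominated convergence, \eqref{eq-period} holds for all $h\in H^\infty_+$.

\smallskip\noindent{\sc Step 4: the converse.}
Let $Q$ be any polynomial of degree less than $a+b-1$, and put
$D:=Q(\lambda)\lambda^{-a}(1-\lambda)^{-b}\lambda'$. The right-hand side of
\eqref{eq-period} is a weak-star continuous functional of $h$, by the Poisson
formula. For $m\ge0$, the function $e^{i\pi(m+a)z}D(z)$ has period $2$ and
decays exponentially at $i\infty$, while $D$ decays rapidly at the cusps $\pm1$
of $\mathcal F$. Deform $\mathcal C$ into the two vertical sides of
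$\mathcal F$. Their contributions cancel, so the functional annihilates
$e^{i\pi(m+a)z}$. The substitution $z\mapsto-1/z$ treats the second family.

If the functional vanishes on $H^\infty_+$, then the Cauchy transform of
$D\,dz$ on $\mathcal C$ vanishes in the lower half-plane. It then vanishes
everywhere off $\mathcal C$, and so $Q=0$. The annihilator of $\mathcal M$ is
therefore in one-to-one correspondence with these polynomials.
\end{proof}

\section{Rationally independent frequencies}\label{sec-indep}

\subsection{A closed sum of two subspaces}
We use the classical fact, a consequence of Kronecker's theorem, that
exponentials with independent frequencies behave in $L^\infty$ like the basis
of $\ell^1$.

\begin{proof}[Proof of Theorem \ref{thm-indep}]
Let $\mathcal E$ be the weak-star closed span of the constants and the
functions $e^{i\pi xt}$, $x\in A$. Convolution with a Fej\'er kernel is
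weak-star continuous, so it maps $\mathcal E$ into a finite-dimensional space
of trigonometric polynomials. The modulus of a trigonometric polynomial has its
supremum as upper limit at $+\infty$. Letting the kernel tend to the Dirac
mass, we obtain
\begin{equation}\label{eq-rec}
\|G\|_\infty=\operatorname*{ess\,lim\,sup}_{t\to+\infty}|G(t)|,\qquad
G\in\mathcal E.
\end{equation}

For $d\in\ell^1(B\setminus\{0\})$, put $H_d(t):=\sum_yd_ye^{-i\pi y/t}$. This
function tends to $c:=\sum_yd_y$ at infinity. By \eqref{eq-rec},
$\|G+c\|_\infty\le\|G+H_d\|_\infty$. By Kronecker's theorem,
\[
\|d\|_1\le\|H_d-c\|_\infty\le2\|G+H_d\|_\infty.
\]
So the map $(G,d)\mapsto G+H_d$ is bounded below on $\mathcal E\oplus\ell^1$.
It is weak-star continuous by the Riemann-Lebesgue lemma. By the closed range
theorem its range is weak-star closed, and hence contains the closed span in
the theorem.

Suppose that $h=G+H_d$ is continuous on $\R\cup\{\infty\}$. Then $G$ has a
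limit at infinity, and is constant by \eqref{eq-rec}. So $h(-1/t)$ is almost
periodic and has a limit at infinity. Hence $h$ is constant.
\end{proof}

\section{Uniqueness for irregular crosses}\label{sec-positive}

\subsection{Two energy identities}
Let $f\in\cL^2$, let $u$ be given by \eqref{eq-u}, and write $w=w_f$. By
Plancherel's theorem, $w\in W^{1,2}(\R)$. Also $u$ and $u_x$ are bounded in
$L^2(dx)$ uniformly in $y$, and $u_y$ is bounded in $L^2(dy)$ uniformly in $x$.
Double integrals below are over $x,y>0$.

\begin{lem}
We have
\begin{equation}\label{eq-energy}
\int_{-\infty}^0|w'|^2=\pi^2\int_0^\infty|w|^2,\qquad
\int_0^\infty|w'|^2=\pi^2\int_{-\infty}^0|w|^2.
\end{equation}
The first identity holds for all $f\in L^1\cap L^2$. Moreover, for
$\epsilon>0$ and $\omega:=e^{-\epsilon(x+y)}$,
\begin{multline}\label{eq-mor}
\int_\R e^{-\epsilon|\xi|}\big(|w'|^2-\pi^2|w|^2\big)d\xi
=\epsilon\iint\omega|u_x+u_y|^2-\epsilon|w(0)|^2\\
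+\epsilon^2\int_\R e^{-\epsilon|\xi|}|w|^2d\xi-\epsilon^3\iint\omega|u|^2.
\end{multline}
\end{lem}

\begin{proof}
All terms are continuous in $f$, so we may assume that
$f\in C_c^\infty(\R\setminus\{0\})$. The phase in \eqref{eq-u} has derivative
$\pi(x+y/t^2)$, so $u$ and its derivatives decay rapidly in the quarter-plane.
The equation $u_{xy}=\pi^2u$ gives
\[
\partial_x|u_y|^2=\pi^2\partial_y|u|^2,\qquad
\partial_y|u_x|^2=\pi^2\partial_x|u|^2.
\]
Integrating these yields \eqref{eq-energy}. If we add them, multiply by
$\omega$ and integrate, we find that the left-hand side of \eqref{eq-mor}
equals
\[
\epsilon\iint\omega\big(|u_x|^2+|u_y|^2-2\pi^2|u|^2\big)
=\epsilon\iint\omega\big(|u_x+u_y|^2-\partial_x\partial_y|u|^2\big).
\]
Two integrations by parts in the last term give \eqref{eq-mor}.
\end{proof}

\subsection{The exponent $2$}

\begin{proof}[Proof of Theorem \ref{thm-mesh}{\rm(a)}]
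Let $f\in\cL^2$, and let $w$ vanish on a set of mesh at most $1$. By
Wirtinger's inequality, $\int|w'|^2\ge\pi^2\int|w|^2$ over each gap. By
\eqref{eq-energy}, equality holds over $\R$, and hence over each gap. So
$w''=-\pi^2w$ on each gap.

Integrating by parts gap by gap, we see that the left-hand side of
\eqref{eq-mor} equals
\[
\frac\epsilon2\int_\R\operatorname{sgn}(\xi)\,e^{-\epsilon|\xi|}(|w|^2)'\,d\xi
=-\epsilon|w(0)|^2+\frac{\epsilon^2}2\int_\R e^{-\epsilon|\xi|}|w|^2d\xi.
\]
Comparison with \eqref{eq-mor} gives
\[
\iint\omega|u_x+u_y|^2\le\epsilon^2\iint\omega|u|^2\le2\epsilon\|f\|_{L^2}^2.
\]
Letting $\epsilon\to0$, we get $u_x+u_y=0$, so that $u(x,y)=w(x-y)$ in the
quarter-plane. The Klein-Gordon equation now says that $w''=-\pi^2w$ on all of
$\R$. As $w\in L^2$, we have $w=0$. This proves $2$-completeness.

For $\ell>1$, the lattice $\ell\Z$ is incomplete for every $p$. Indeed, as
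observed in \cite{HM11}, its functions $e_\xi$ do not separate the two points
$\pm\ell^{-1}+i\sqrt{1-\ell^{-2}}$.
\end{proof}

\subsection{Exponents below $4$}

\begin{prop}\label{prop-four}
If $2<p<4$, then $\ell_*(p)>0$.
\end{prop}

\begin{proof}
Put $s:=\frac12-\frac1p\in(0,\frac14)$. Let $f\in\cL^q$, and let $w_f$ vanish
on a set of mesh at most $\ell\le1$. Write $U=\hat f$ and $V=\widehat{\J f}$.
By the Hausdorff-Young and H\"older inequalities,
\[
S:=\sup_{Y\ge1}Y^{-s}\max\big\{\|U\|_{L^2(0,Y)},\|V\|_{L^2(0,Y)}\big\}<\infty.
\]

Fix $Y\ge1$ and put $X:=Y/\ell^2$. Let $\chi$ be smooth, with $0\le\chi\le1$,
equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
$g_j\in L^1\cap L^2$ by
\[
\hat g_0=\chi(x/X)\hat f,\qquad
\hat g_j=1_{x>0}\big(\chi(2^{-j}x/X)-\chi(2^{1-j}x/X)\big)\hat f\quad(j\ge1).
\]
Put $V_j:=\widehat{\J g_j}$ and
$N_j:=\|\hat g_j\|_{L^2(0,\infty)}\le2S(2^jX)^s$. Modulo $H^1_+$, the series
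$\sum g_j$ converges to $f$ in $L^1$. Hence $V=\sum V_j$ uniformly on
$[0,\infty)$. By \eqref{eq-energy}, $\|V_j'\|_{L^2(0,\infty)}=\pi N_j$.

For $j\ge1$, the function $g_j$ extends holomorphically to the lower
half-plane. The area integral of $|g_j|^2$ there equals
$(4\pi)^{-1}\int_0^\infty|\hat g_j|^2dx/x$, and it is unchanged by $\J$. Thus
$\int_0^\infty|V_j|^2dy/y=\int_0^\infty|\hat g_j|^2dx/x$, which gives
\[
\|V_j\|_{L^2(0,2Y)}\le2\ell\,2^{-j/2}N_j.
\]

Cover $[0,Y]$ by nonoverlapping closed intervals $K\subset[0,2Y]$ of length
$\ell$. Each contains a zero $y_K$ of $V$. So, on $K$,
\[
|V|\le|V_0-V_0(y_K)|+2\sum_{j\ge1}\sup_K|V_j|.
\]
The first term has $L^2(K)$ norm at most $\ell\|V_0'\|_{L^2(K)}$. For the
others,
\[
\sum_K\ell\sup_K|V_j|^2\le\int_0^{2Y}\big(|V_j|^2+2\ell|V_jV_j'|\big)
\le C\ell^22^{-j/2}N_j^2.
\]
Since $s<\frac14$, we conclude that
\[
\|V\|_{L^2(0,Y)}\le C\ell\sum_{j\ge0}2^{-j/4}N_j\le C_s\,\ell^{1-2s}SY^s.
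\]
The same bound holds for $U$, so $S\le C_s\ell^{1-2s}S$. For small $\ell$ this
forces $S=0$.
\end{proof}

\section{Nonuniqueness for irregular crosses}\label{sec-negative}

\subsection{Admissible exponents}
Call a pair $(L,\sigma)$, with $L>2$ and $0<\sigma<1$, \emph{admissible} if
there are an integer $K$ and a positive continuous function $h$ on $[-1,1]$
such that
\begin{equation}\label{eq-adm}
\sum_{0<|k|\le K}\gamma_k'(s)^\sigma h(\gamma_ks)\ge h(s),\qquad s\in[-1,1].
\end{equation}

\begin{lem}\label{lem-adm}
Every $L>2$ is admissible with some $\sigma>\frac12$. Every $\sigma\in(0,1)$ is
admissible with some $L>2$.
\end{lem}

\begin{proof}
For the first claim take $h=1$. For large $K$ we have
$\sum_{0<|k|\le K}(L|k|+1)^{-2\sigma}>1$ at $\sigma=\frac12$, and hence for
slightly larger $\sigma$.

For the second, it suffices by compactness and continuity to prove strict
inequality in \eqref{eq-adm} for $L=2$ and $K=\infty$. The function
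$\kappa(s):=1/(1-s^2)$ satisfies
\[
\sum_{k\ne0}\gamma_k'(s)\kappa(\gamma_ks)=\sum_{k\ne0}\frac1{(s+2k)^2-1}=\kappa(s).
\]
Let $h:=\min\{\kappa^\sigma,R\}$ with $R$ large. If
$\kappa(\gamma_ks)^\sigma\le R$ for all $k$, then the sum in \eqref{eq-adm}
exceeds $\kappa(s)^\sigma$, because $\sigma<1$. Otherwise
$\kappa(\gamma_ks)^\sigma>R$ for some $k=\pm1$. Then
$\gamma_k'(s)=(\gamma_ks)^2>1-R^{-1/\sigma}$, so this term is at least
$R-R^{1-1/\sigma}$. The term with $k=2$ is at least $1/25$. For large $R$ the
sum therefore exceeds $R\ge h(s)$.
\end{proof}

\begin{prop}\label{prop-counter}
If $(L,\sigma)$ is admissible and $2/\sigma<p<\infty$, then there is a
uniformly discrete set of mesh at most $\ell=2/L$ which contains $0$ and is not
$p$-complete.
\end{prop}

The proof takes up the next three subsections. For $g\in L^1$ put
$v_g:=\hat g-\widehat{\J g}$. We shall construct $g\in\cL^q$ such that
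$\re v_g$ is not identically zero on $[0,\infty)$, but vanishes on a uniformly
discrete set $\Lambda_+\ni0$ with gaps at most $\ell$. This is enough. Indeed,
if $g^\sharp(t):=\frac12\big(g(t)+\overline{g(-t)}\big)$ and
$f:=g^\sharp-\J g^\sharp$, then $w_f(\pm x)=\pm\re v_g(x)$ for $x\ge0$, and we
take $\Lambda=\Lambda_+\cup(-\Lambda_+)$.

The zeros will be lattice points, except in a sparse sequence of windows. In
each window, a rapidly oscillating term creates sign changes. The error which
this term causes on the lattice is carried by the maps $\gamma_k$ to the next
window, where it arrives small enough to be dominated.

We fix $\eta$ with $1/p<\eta<\sigma/2$, and put
\[
B:=(LK+1)^2,\qquad T:=\max\{20/\ell,\sqrt{20B}\}.
\]
Next we fix a small $c>0$, and finally a large $X_1$. Let
\[
X_{j+1}:=X_j^{1+c^2},\qquad Z_j:=[X_j/2,\,2BX_j],\qquad Z_j':=[X_j/3,\,3BX_j].
\]
Constants are independent of $j$ and $X_1$. In exponents, the constant in
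$O(c^2)$ depends only on $L$ and $K$. The symbol $o(\cdot)$ refers to
$X_1\to\infty$, uniformly in $j$. Words now use only the letters $0<|k|\le K$.

\subsection{Wave packets and their descendants}
Let $\theta_0\in C_c^\infty(I_1)$ be real and equal to $1$ on
$[-\frac12,\frac12]$. Choose $\theta\in C_c^\infty(\R)$ with $\hat\theta$ so
close to $\theta_0$ in the Schwartz topology that
\begin{equation}\label{eq-theta}
\sum_{m\in\Z}|\hat\theta-\theta_0|(x-m)\le\tfrac12,\qquad x\in\R.
\end{equation}
Fix $j$, and write $X=X_j$, $X'=X_{j+1}$ and $W=X^{1-c}$. Let
$t_*\in\{\tau,\tau+L\}$, where $\tau=\tau_j\in[T,T+1]$ is chosen below. For
each integer $m$ with $x_m:=mW\in[X/4,4BX]$, define
\[
\phi_m(t):=W\theta(W(t-t_*))\,e^{-i\pi x_m(t-t_*)},\qquad\text{so that}\quad
\hat\phi_m(x)=e^{i\pi t_*x}\,\hat\theta(x/W-m).
\]

For a word $\gamma$, put $\Gamma(t):=\gamma(-1/t)$ and
$\mu_\gamma:=1/\Gamma'(t_*)$. Let $\phi_{m,\gamma}$ be the density of the
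push-forward of $\phi_m\,dt$ under $\Gamma$. For the empty word,
$\mu_\gamma=t_*^2$ and $\phi_{m,\gamma}=\J\phi_m$. Passing from $\gamma$ to
$\gamma_k\gamma$ multiplies $\mu_\gamma$ by a factor in $[(L-1)^2,B]$. For
$\gamma=\gamma_{k_n}\cdots\gamma_{k_1}$, the pole of $\Gamma$ is
\[
z_\gamma=\gamma_{-k_1}\cdots\gamma_{-k_n}(0)\in[-1,1].
\]

We claim that for every $A>0$,
\begin{equation}\label{eq-packet}
|\hat\phi_{m,\gamma}(x)|\le C_A\big(1+|x/\mu_\gamma-x_m|/W\big)^{-A},\qquad x\ge0.
\end{equation}
The transform equals $\int\theta(v)e^{i\pi\Phi(v)}dv$, with
$\Phi(v)=x\Gamma(t_*+v/W)-x_mv/W$. Put $\delta:=(x/\mu_\gamma-x_m)/W$. Since
the pole lies in $[-1,1]$, all derivatives of $\Gamma$ near $t_*$ are
$O(1/\mu_\gamma)$. So $\Phi'-\delta$ and the higher derivatives of $\Phi$ are
$O(x/(\mu_\gamma W^2))=o(1+|\delta|)$. For $|\delta|\ge1$, repeated integration
by parts gives \eqref{eq-packet}. For $|\delta|<1$ it is trivial.

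We say that $\hat\phi_{m,\gamma}$ is \emph{centered} at $\mu_\gamma x_m$, and
that $\hat\phi_m$ is centered at $x_m$. For $\mu_\gamma\le X$, we obtain:
\begin{equation}\label{eq-tail}
\text{if the ratio of $x$ to the center lies outside $[\tfrac23,\tfrac32]$,
the transform is }O((X+x)^{-A})
\end{equation}
for every $A$.

Define weights $\nu_\gamma$ by giving the empty word weight $1$ and dividing
$\nu_\gamma$ among the words $\gamma_k\gamma$ in proportion to
$\gamma_k'(s)^\sigma h(\gamma_ks)$, where $s=\Gamma(t_*)$. By \eqref{eq-adm}
and the chain rule,
\begin{equation}\label{eq-nu}
\sum_k\nu_{\gamma_k\gamma}=\nu_\gamma,\qquad \nu_\gamma\le C\mu_\gamma^{-\sigma}.
\end{equation}
Given $m$, call $\gamma$ \emph{interior} if $\mu_\gamma x_m<X'$. The empty word
is interior. Call $\gamma_k\gamma$ a \emph{leaf} if it is not interior but
$\gamma$ is. Leaves are centered in $[X',BX']$. All these words have
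$\mu_\gamma\le4BX^{c^2}$. So they have length at most some $n=O(c^2\log X)$,
and there are $X^{O(c^2)}$ words of length at most $n$. Put
\[
g_{m,t_*}(t):=\phi_m(t)+\sum_{\gamma\text{ interior}}\sum_k
\nu_{\gamma_k\gamma}\,\phi_{m,\gamma}(t-Lk).
\]
The operator $\J$ takes $\phi_{m,\gamma}(\cdot-Lk)$ to
$\phi_{m,\gamma_k\gamma}$. By \eqref{eq-nu}, therefore,
\begin{equation}\label{eq-flow}
v_{g_{m,t_*}}(x)=\hat\phi_m(x)+\sum_{\gamma\text{ interior}}\sum_k
\nu_{\gamma_k\gamma}(e^{i\pi Lkx}-1)\hat\phi_{m,\gamma}(x)
-\sum_{\gamma\text{ leaf}}\nu_\gamma\hat\phi_{m,\gamma}(x).
\end{equation}
The middle sum vanishes on $\ell\Z$.

With signs $\varepsilon_m=\pm1$ still to be chosen, let
\[
G_j:=X^{-\eta}\sum_m\varepsilon_mi^m\,(g_{m,\tau}-g_{m,\tau+L}).
\]
Each bump in $g_{m,t_*}$ is supported in a fixed bounded interval, and has
$L^1$ norm $O(1)$ and supremum $O(X)$. Its $\cL^q$ norm is thus $O(X^{1/p})$,
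and
\[
\|G_j\|_{\cL^q}\le X^{-\eta+1/p+c+O(c^2)}.
\]
For small $c$, the series $G:=\sum_jG_j$ converges in $\cL^q$. We write
$v_{G_j}=S_j+R_j$, where $R_j$ collects the two sums in \eqref{eq-flow}, and
\[
S_j(x):=X^{-\eta}(1-e^{i\pi Lx})\,e^{i\pi\tau x}F_j(x),\qquad
F_j(x):=\sum_m\varepsilon_mi^m\,\hat\theta(x/W-m).
\]
Note that $S_j$ vanishes on $\ell\Z$.

\subsection{The choice of the parameters}

\begin{lem}\label{lem-flat}
We can choose $\tau$ and the signs so that $R_j=o(X_{j+1}^{-\eta})$ on
$Z_{j+1}'$.
\end{lem}

\begin{proof}
The sets $\{0\}$ and $\gamma_k([-1,1])$, $0<|k|\le K$, are compact and
disjoint, and $\gamma_k'\ge1/B$ on $[-1,1]$. So distinct words
$\gamma,\tilde\gamma$ of length at most $n$ satisfy
$|z_\gamma-z_{\tilde\gamma}|\ge B^{-n}/C=X^{-O(c^2)}$. As a function of $t_*$,
$\mu_\gamma$ is a constant multiple of $(t_*-z_\gamma)^2$. Hence
$\log(\mu_\gamma/\mu_{\tilde\gamma})$ is monotone in $t_*$, with derivative of
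modulus at least $X^{-O(c^2)}$. After excluding a set of $\tau$ of measure at
most $X^{O(c^2)-c/4}<1$, we have
\begin{equation}\label{eq-sep}
|\log(\mu_\gamma/\mu_{\tilde\gamma})|\ge X^{-c/4}
\end{equation}
for all such pairs and both values of $t_*$. We fix such a $\tau$.

Write $R_j=X^{-\eta}\sum_m\varepsilon_mr_m$. By \eqref{eq-flow},
$|r_m|\le2\sum_{t_*}\sum_{|\gamma|\le n}\nu_\gamma|\hat\phi_{m,\gamma}|$. Fix
$x\in Z_{j+1}'$. Given $m$ and $t_*$, condition \eqref{eq-sep} allows at most
one word with $|x/\mu_\gamma-x_m|\le WX^{c/2}$, and that word has
$\mu_\gamma\asymp X'/X$. By \eqref{eq-packet}, the remaining words contribute
$O(X^{-2})$. Squaring, and summing over $m$ with the help of \eqref{eq-packet},
we get
\[
\sum_m|r_m(x)|^2\le C\sum_{t_*}\sum_{\mu_\gamma\asymp X'/X}\nu_\gamma^2+CX^{-1}
\le C(X'/X)^{-\sigma}.
\]
The last step uses \eqref{eq-nu} and the bound
$\sum_{\mu_\gamma\asymp X'/X}\nu_\gamma=O(1)$. This bound holds because
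$\nu_\gamma$ is the probability that a random infinite path of words visits
$\gamma$, and each path contains $O(1)$ words with $\mu_\gamma\asymp X'/X$.

Choose the signs at random. By Hoeffding's inequality, the probability that
\[
\Big|\sum_m\varepsilon_mr_m(x)\Big|>(X'/X)^{-\sigma/2}\log X
\]
is at most $4\exp(-(\log X)^2/C)$. The sum has derivative $O(X)$, so it
suffices to control it on a net in $Z'_{j+1}$ of spacing $X^{-2}$. This net has
$X^{O(1)}$ points. Hence, for some choice of signs,
\[
|R_j|\le2X^{-\eta}(X'/X)^{-\sigma/2}\log X=o((X')^{-\eta})
\]
on $Z_{j+1}'$, since $\eta<\sigma/2$.
\end{proof}

We now have
\begin{equation}\label{eq-window}
v_G=S_j+o(X_j^{-\eta})\quad\text{on }Z_j'.
\end{equation}
Indeed, Lemma \ref{lem-flat} handles $R_{j-1}$. The terms of $R_j$ are centered
at or beyond $T^2X_j/4\ge5BX_j$. All the remaining terms are centered below
$4BX_{j-1}$ or above $X_{j+1}/4$. So \eqref{eq-tail} applies to them.

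Let $\mathcal N$ be the set of positive points of $\ell\Z$ outside all the
$Z_j$, and put $N_x:=X_1+x$. On $\mathcal N$ only the leaves contribute to
$v_G$, and \eqref{eq-tail} gives
\begin{equation}\label{eq-small}
v_G(x)=O(N_x^{-A}),\qquad x\in\mathcal N,\quad\text{for every }A.
\end{equation}

\subsection{Removal of the tails}
For $y\in\mathcal N$, pick $j$ with $N_y^6\le X_j\le N_y^{12}$. Put
$T_y:=(X_j/y)^{1/2}$, so that $N_y^{5/2}\le T_y\le N_y^7$. With
$\theta_1\in C_c^\infty(I_1)$ of integral $1$, define
\[
\psi_y(t):=N_y^{-1}\theta_1\big((t-T_y)/N_y\big)\,e^{-i\pi yt}.
\]
Then $\hat\psi_y(y)=1$ and $|\hat\psi_y(x)|=|\hat\theta_1(N_y(x-y))|$.

The phase in $\widehat{\J\psi_y}(x)=\int\psi_y(t)e^{-i\pi x/t}dt$ has
derivative $-\pi(y-x/t^2)$. For $x\ge0$ outside $Z_j$, its modulus is
comparable to $y+x/T_y^2$ on the support of $\psi_y$. Integration by parts
gives $\widehat{\J\psi_y}(x)=O\big((N_y(y+x/T_y^2))^{-A}\big)$ for every $A$.
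Since $N_y(y+x/T_y^2)\ge(N_y+x)^{1/14}/C$, we obtain
\[
v_{\psi_y}(x)=\delta_{xy}+O\big((N_x+N_y)^{-A}\big),\qquad x,y\in\mathcal N,
\quad\text{for every }A.
\]
For large $X_1$, this matrix is within $\frac12$ of the identity on the space
of sequences with norm $\sup_yN_y^{20}|s_y|$. By \eqref{eq-small}, there are
coefficients with $|s_y|\le N_y^{-20}$ such that $H:=\sum_ys_y\psi_y$ satisfies
$v_H=-v_G$ on $\mathcal N$.

We have $\|\psi_y\|_{\cL^q}=O(N_y^{14})$, and one integration by parts gives
$v_{\psi_y}(x)=O(N_y^{15}/x)$ for $x>0$. So $H\in\cL^q$ and $v_H(x)=O(1/x)$.
The function $g:=G+H$ therefore still satisfies \eqref{eq-window}, and $v_g$
vanishes on $\mathcal N\cup\{0\}$.

It remains to find zeros in the windows. Let $x\in Z_j'$. At most two terms of
$\sum_m\varepsilon_mi^m\theta_0(x/W-m)$ are nonzero. One of them is real, the
other is imaginary, and at least one has modulus $1$. So $|F_j(x)|\ge\frac12$
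by \eqref{eq-theta}. Also $F_j'=O(1/W)$, and
\[
S_j(x)=-2iX_j^{-\eta}\sin(\pi x/\ell)\,e^{i\pi(\tau+1/\ell)x}F_j(x).
\]

Consider a cell $[\ell k,\ell(k+1)]$ that meets $Z_j$. It lies in $Z_j'$. On
each of its subintervals $\ell(k+[\frac18,\frac14])$ and
$\ell(k+[\frac58,\frac34])$, we have $|S_j|\ge X_j^{-\eta}/3$, and the argument
of $S_j$ increases by at least $\pi T\ell/8-o(1)>2\pi$. By \eqref{eq-window},
$\re v_g$ changes sign on both subintervals. Pick one zero in each.

Together with $\mathcal N\cup\{0\}$, these zeros form a set $\Lambda_+$ whose
gaps lie between $\ell/8$ and $\ell$. As $\re v_g$ is not identically zero,
Proposition \ref{prop-counter} is proved. \qed

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm-mesh}{\rm(b)} and {\rm(c)}]
If $2<p<4$, choose $\sigma\in(2/p,1)$. Lemma \ref{lem-adm} and Proposition
\ref{prop-counter} give $\ell_*(p)\le2/L<1$, while Proposition \ref{prop-four}
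gives $\ell_*(p)>0$. Next, every $L>2$ is admissible with some $\sigma$ such
that $2/\sigma<4$. So $\ell_*(4)=0$, and hence $\ell_*(p)=0$ for all $p\ge4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-full}]
For the first claim we may take $\alpha=\beta=1$. Each of the two space-like
quarter-planes unfolds to a subset of $\R$, and all gaps of these two sets are
at most $1$, except possibly the gap at the origin. The two central gaps have
total length at most $2$. So Theorem \ref{thm-mesh}(a), applied to $f$ or to
$\bar f$, shows that $u$ vanishes on one of the quarter-planes. In particular
$u(0,0)=0$. We may now add the origin to the other set and apply the theorem
again. Thus $f,\bar f\in H^1_+$, and $f=0$.

For the remaining claims we may assume that $q>1$. Take the function
$f\in\cL^q$ from Proposition \ref{prop-counter}. It has integral $0$. By the
M.~Riesz theorem on the circle, $f=f_++f_-$ with $f_\pm\in\cL^q$ and
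$f_+,\overline{f_-}\in H^1_+$. The solution generated by $f_-$ agrees with $u$
on the two positive half-axes, so $f_-\ne0$. It vanishes on both negative
half-axes. Hence it vanishes on the cross with both arms equal to $\Lambda$.
\end{proof}

\end{document}
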